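\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Sparse plane branches and deck transformations]{Sparse plane branches, deck transformations, and Puiseux characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S25, 14H20}

\begin{abstract}
We give a short elementary proof of the theorem of Esterov, Statnik and Voorhaar on the $\delta$-invariant and the topological type of a plane branch parameterized by two series with prescribed supports. All parts of the theorem follow from one Taylor coefficient of a function of one variable. No perturbation, blow-up or $\mu$-constant theorem is needed.

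The same coefficient gives the Puiseux characteristic of the branch, which those authors asked for.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns analytic germs $f=(f_1,f_2):(\C,0)\to(\C^2,0)$ whose components involve only prescribed monomials.

\subsection{The $\delta$-invariant of a sparse plane branch}
Fix nonempty sets $B_1,B_2\subset\Z_{>0}$, finite or infinite, with $\gcd(B_1\cup B_2)=1$. The germ $f$ is {\it supported at} $B=(B_1,B_2)$ if $f_i(t)=\sum_b c_{i,b}t^b$ with $c_{i,b}=0$ for $b\notin B_i$. Put
$$d_i:=\min B_i,\qquad j_r:=\gcd\bigcup_{i=1,2}\bigl(B_i\cap[d_i,d_i+r]\bigr)\quad(r\geqslant0).$$
Each $j_{r+1}$ divides $j_r$, and $j_r=1$ for large $r$, so we can define
$$\delta_B:=\frac{(d_1-1)(d_2-1)}2+\sum_{r=0}^\infty\frac{j_r-1}2.$$

As usual, $\delta(f)$ is the codimension in $\C\{t\}$ of the subring $\C\{f_1,f_2\}$ of convergent series in $f_1$ and $f_2$. It is infinite for non-injective germs. Germs $f$ and $g$ are {\it topologically equivalent} if $H\circ f=g\circ h$ for some germs of homeomorphisms $H$ of $(\C^2,0)$ and $h$ of $(\C,0)$.

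Our aim is a simpler proof of the following result.

\begin{theorem}[{Esterov, Statnik and Voorhaar \cite[Theorem 1.1]{ESV}}]\label{main}
Consider the germs $f$ supported at $B$ with $\ord f_i=d_i$.

1) A generic $f$ has $\delta$-invariant $\delta_B$ and Milnor number $2\delta_B$.

2) If $f$ is 0-nondegenerate (Definition \ref{nondeg}), then $\delta(f)=\delta_B$. If it is not, then $\delta(f)>\delta_B$.

3) Any two 0-nondegenerate germs are topologically equivalent.
\end{theorem}

The condition $\ord f_i=d_i$ is implicit in \cite{ESV}, because the definition of 0-nondegeneracy divides by $c_{i,d_i}$. For completeness, Proposition \ref{vanish} settles the remaining germs as well.

The idea is to view $f_1$ as a cyclic branched covering and to apply its deck transformations $\sigma$ to $f_2$. The equation $f_1\circ\sigma=f_1$ gives the order of $f_2\circ\sigma-f_2$ in a few lines (Lemma \ref{key}). These orders determine both the $\delta$-invariant (Lemma \ref{delta}) and the topological type (Lemma \ref{top}). The last two facts are classical, but we prove them too, so that the whole argument is on the page.

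\begin{remark}
1. The proof in \cite[Section 3]{ESV} perturbs $f$ and counts nodes, in order to express $\delta(f)$ through the intersection number of two auxiliary curves $\frac{f_i(t_1)-f_i(t_2)}{t_1-t_2}=0$. It then blows up the $(t_1,t_2)$-plane and finds the tangency orders between the branches of the strict transforms. Part 3 is deduced from Parts 1 and 2 by the L\^e--Ramanujam theorem \cite{LR}. We know of no other proof in the literature.

2. The proof below uses only Weierstrass division, the Smith normal form, and the flow of a smooth vector field. Part 3 is independent of Parts 1 and 2, and the homeomorphism is constructed directly. The statement on the Milnor number is a restatement of the one on $\delta$, by the equality $\mu=2\delta$ for irreducible plane curve germs \cite[Theorem 10.5]{M}.

3. Lemma \ref{key} is the counterpart of the tangency computation \cite[Lemma 3.4]{ESV}: the graphs of the nontrivial deck transformations are the branches of the first auxiliary curve. Similar computations of characteristic coefficients occur in the Halphen--Stolz inversion theorem, see \cite{GGP}.

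4. Lemma \ref{delta} is a form of the usual expression of $\delta$ in characteristic exponents (see \cite{W}), and its proof is the comparison of discriminants familiar from number theory. Lemma \ref{top} is the easy half of the Brauner--Burau--Zariski classification of branches (see \cite[Theorem 5.5.8]{W}). Its proof uses a variant of Whitney's interpolation formula \cite{Wh}, which is applied to families of plane curves in \cite{PP}.
\end{remark}

\subsection{Puiseux characteristics}
Since we compute the individual orders of $f_2\circ\sigma-f_2$, we also obtain the invariant requested in \cite[Question 1.3.2]{ESV}.

\begin{corollary}\label{puiseux}
Number the components so that $d_1\leqslant d_2$, and put $j_{-1}:=d_1$. A 0-nondegenerate germ has the Puiseux characteristic $(d_1;\beta_1,\ldots,\beta_g)$, where $\beta_1<\cdots<\beta_g$ are the numbers $d_2+r$ such that $r\geqslant0$ and $j_{r-1}>j_r$.
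\end{corollary}

For $B_1=\{d_1\}$ the germ is already in Puiseux form, and this description is noted in \cite[Remark 1.4]{ESV}. The resolution graph and the monodromy are obtained from the characteristic by the standard rules, see \cite{AO} and \cite{W}.

\subsection{Structure of the paper}
Section \ref{sproof} is the complete proof of Theorem \ref{main}. Section \ref{sextra} proves Corollary \ref{puiseux} and treats vanishing leading coefficients. We do not revisit the applications of the theorem to resultants and curve projections given in \cite{ESV}.

\section{Proof of Theorem \ref{main}: deck transformations}\label{sproof}

\subsection{0-nondegeneracy and the orders $m_\zeta$}
For an integer $k>1$, put
$$r_k:=\min\{r\geqslant0\,:\,k\nmid j_r\}=\#\{r\geqslant0\,:\,k\mid j_r\}.$$
If $k$ divides both $d_1$ and $d_2$, then $r_k$ is the least element of $(B_1-d_1)\cup(B_2-d_2)$ not divisible by $k$, and in particular $r_k>0$. Otherwise $r_k=0$.

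\begin{definition}[{\cite[Definition 3.3]{ESV}}]\label{nondeg}
A germ $f$ supported at $B$ with $\ord f_i=d_i$ is {\it 0-nondegenerate} if
$$\frac{c_{1,d_1+r_k}}{d_1c_{1,d_1}}\ne\frac{c_{2,d_2+r_k}}{d_2c_{2,d_2}}$$
for all $k>1$ dividing both $d_1$ and $d_2$.
\end{definition}

The following construction and the three lemmas of this section require only $c_{1,d_1}\ne0$. Write $n:=d_1$, and let $U$ be the group of $n$-th roots of unity. An $n$-th root $s$ of $f_1$ is a local coordinate on $(\C,0)$, in which
$$f=\bigl(s^n,\,y(s)\bigr).$$
For $\zeta\in U$, let $\sigma_\zeta$ be the rotation $s\mapsto\zeta s$. In the coordinate $t$, it satisfies $f_1\circ\sigma_\zeta=f_1$ and $\sigma_\zeta'(0)=\zeta$. For $\zeta\ne1$, define
$$m_\zeta:=\ord_s\bigl(y(\zeta s)-y(s)\bigr)=\ord_t\bigl(f_2\circ\sigma_\zeta-f_2\bigr)\in\Z_{>0}\cup\{\infty\}.$$

\begin{lemma}\label{key}
Let $\zeta\in U$ have order $k>1$, and let $r=r_k$. Then
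$$f_2(\sigma_\zeta(t))-f_2(t)=A\,t^{d_2+r}+O(t^{d_2+r+1}),$$
where
$$A=\begin{cases}(\zeta^{d_2}-1)\,c_{2,d_2}&\text{if }r=0,\\[1ex]
(\zeta^r-1)\Bigl(c_{2,d_2+r}-\dfrac{d_2c_{2,d_2}}{d_1c_{1,d_1}}\,c_{1,d_1+r}\Bigr)&\text{if }r>0.\end{cases}$$
In both cases the first factor is nonzero.
\end{lemma}

\begin{proof}
Write $\sigma_\zeta(t)=\zeta t(1+\varepsilon)$ with $\varepsilon=O(t)$. If $r=0$, then $k\nmid d_2$ and the claim is immediate.

If $r>0$, then $\zeta^b=1$ for all $b\in B_i$ below $d_i+r$, while $\zeta^{d_i+r}=\zeta^r\ne1$. Since $(1+\varepsilon)^b-1=(b+O(t))\,\varepsilon$, we have
\begin{align*}
f_i(\sigma_\zeta(t))-f_i(t)&=\sum_bc_{i,b}\zeta^b\bigl((1+\varepsilon)^b-1\bigr)t^b+\sum_bc_{i,b}(\zeta^b-1)t^b\\
&=t^{d_i}\Bigl[\bigl(d_ic_{i,d_i}+O(t)\bigr)\varepsilon+(\zeta^r-1)c_{i,d_i+r}\,t^r+O(t^{r+1})\Bigr].
\end{align*}
For $i=1$ the left-hand side is zero, so
$$\varepsilon=-(\zeta^r-1)\frac{c_{1,d_1+r}}{d_1c_{1,d_1}}\,t^r+O(t^{r+1}).$$
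Substituting this into the formula for $i=2$ gives the claim.
\end{proof}

Write $r(\zeta):=r_k$ for $\zeta$ of order $k>1$. For the germs of Theorem \ref{main}, the lemma says that
\begin{equation}\label{star}
m_\zeta\geqslant d_2+r(\zeta)\quad\text{for all }\zeta\in U\setminus\{1\},\tag{$*$}
\end{equation}
and that {\it all these inequalities are equalities exactly when $f$ is 0-nondegenerate}.

\subsection{Proof of Theorem \ref{main}, Parts 1 and 2}

\begin{lemma}\label{delta}
We have $2\delta(f)=\sum_{\zeta\in U\setminus\{1\}}(m_\zeta-1)$.
\end{lemma}

\begin{proof}
Put $x=s^n$. The $\C\{x\}$-module $\C\{s\}$ is free with the basis $1,s,\ldots,s^{n-1}$. Its submodule $\C\{x,y\}$ is generated by $1,y,\ldots,y^{n-1}$, by division by the Weierstrass polynomial $\prod_{\zeta\in U}(w-y(\zeta s))\in\C\{x\}[w]$. Write
$$y(s)^a=\sum_{b=0}^{n-1}M_{ab}(x)\,s^b,\qquad a=0,\ldots,n-1.$$
The Smith normal form of the matrix $M$ shows that $\delta(f)=\ord_x\det M$.

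Replace $s$ by $\zeta s$ in these equalities, for every $\zeta\in U$. This does not change $M$, so we get a relation between two Vandermonde matrices. Its determinant, for any ordering of $U$, reads
$$\prod_{\zeta<\eta}\bigl(y(\eta s)-y(\zeta s)\bigr)=\det M(s^n)\prod_{\zeta<\eta}(\eta s-\zeta s).$$
The factor $y(\eta s)-y(\zeta s)$ has order $m_{\eta/\zeta}=m_{\zeta/\eta}$. Comparing the orders in $s$, finite or not, we obtain
$$\frac n2\sum_{\zeta\ne1}m_\zeta=n\,\delta(f)+\frac{n(n-1)}2,$$
which is the claim.
\end{proof}

Count in two ways the pairs $(\zeta,r)$ with $\zeta\in U\setminus\{1\}$, $r\geqslant0$ and $\zeta^{j_r}=1$. As every $j_r$ divides $n$, this gives $\sum_{\zeta\ne1}r(\zeta)=\sum_{r\geqslant0}(j_r-1)$. Hence Lemma \ref{delta} and \eqref{star} yield
$$2\delta(f)\geqslant\sum_{\zeta\ne1}\bigl(d_2-1+r(\zeta)\bigr)=(d_1-1)(d_2-1)+\sum_{r\geqslant0}(j_r-1)=2\delta_B,$$
with equality exactly when $f$ is 0-nondegenerate. This is Part 2.

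Definition \ref{nondeg} excludes the solutions of finitely many algebraic equations in finitely many coefficients. None of these equations is an identity, because $d_i+r_k\in B_i$ for at least one $i$. So a generic $f$ is 0-nondegenerate, and Part 1 follows. \qed

\subsection{Proof of Theorem \ref{main}, Part 3}
All 0-nondegenerate germs have the same orders $m_\zeta=d_2+r(\zeta)$, so it is enough to prove the following.

\begin{lemma}\label{top}
If the germs $(s^n,y_0(s))$ and $(s^n,y_1(s))$ have the same finite order $m_\zeta$ for each $\zeta\in U\setminus\{1\}$, then they are topologically equivalent.
\end{lemma}

\begin{proof}
Put $y_\lambda=(1-\lambda)y_0+\lambda y_1$ for $\lambda\in\C$. The function $\bigl(y_\lambda(\zeta s)-y_\lambda(s)\bigr)/s^{m_\zeta}$ is holomorphic in $(\lambda,s)$. At $s=0$ it is affine in $\lambda$ and nonzero for $\lambda=0,1$, so it vanishes for at most one $\lambda$. Choose a smooth path $\lambda(\tau)$, $\tau\in[0,1]$, from $0$ to $1$ that avoids these finitely many values. By compactness of the path, there is a disc $D\subset\C$ centered at $0$ such that, for all $\tau$ and all $x\in D\setminus\{0\}$, the $n$ points
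$$p_s(\tau):=y_{\lambda(\tau)}(s),\qquad s^n=x,$$
are distinct. Shrinking $D$, we also have $|\dot p_s(\tau)|\leqslant K|x|^{1/n}$ for a constant $K$.

Extend the velocities of these points to all $w\in\C$ by a weighted average:
$$V(\tau,x,w):=\frac{\sum_sq_s\,\dot p_s(\tau)}{\sum_sq_s},\qquad q_s:=\prod_{s'\ne s}|w-p_{s'}(\tau)|^2,$$
where $s$ and $s'$ run over the $n$-th roots of $x\ne0$. The denominator is positive because the points are distinct. So $V$ is smooth for $x\ne0$, equals $\dot p_s(\tau)$ at $w=p_s(\tau)$, and satisfies $|V|\leqslant K|x|^{1/n}$.

Since $V$ is bounded, the solutions of $\dot x=0$, $\dot w=V$ exist for all $\tau\in[0,1]$. The time-one map $H$ is a diffeomorphism of $(D\setminus\{0\})\times\C$ sending $(s^n,y_0(s))$ to $(s^n,y_1(s))$. Both $H$ and $H^{-1}$ move a point $(x,w)$ by at most $K|x|^{1/n}$. Therefore, extended by the identity on $\{x=0\}$, they are mutually inverse homeomorphisms of $D\times\C$.
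\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Puiseux characteristics, and vanishing leading coefficients}\label{sextra}

\subsection{Proof of Corollary \ref{puiseux}}
Recall the definition of the characteristic of $(s^n,y(s))$, where $n\leqslant\ord y$. Start with $e_0=n$. As long as $e_{l-1}>1$, let $\beta_l$ be the least exponent in $y$ not divisible by $e_{l-1}$, and let $e_l=\gcd(e_{l-1},\beta_l)$.

If $\zeta$ has order $k>1$, then $m_\zeta$ is the least exponent in $y$ not divisible by $k$. This is $\beta_l$ for the index $l$ such that $k\mid e_{l-1}$ and $k\nmid e_l$. Every $l$ occurs, for instance with $k=e_{l-1}$. So the $\beta_l$ are exactly the distinct values of $m_\zeta=d_2+r_k$. Finally, a divisor $k>1$ of $d_1$ has $r_k=r$ if and only if $k\mid j_{r-1}$ and $k\nmid j_r$. Such a divisor exists if and only if $j_{r-1}>j_r$. \qed

\begin{example}
For $f=(t^4+at^5,\,t^6+bt^7)$, we have $m_{\pm\sqrt{-1}}=6$ and
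$$\sigma_{-1}(t)=-t-\tfrac a2t^2+\cdots,\qquad f_2\circ\sigma_{-1}-f_2=(3a-2b)t^7+\cdots.$$
If $3a\ne2b$, then the characteristic is $(4;6,7)$ and $2\delta=5+5+6=16$. If $3a=2b$, then $\delta>8$.
\end{example}

\subsection{Germs with a vanishing leading coefficient}
Such germs need not have a larger $\delta$-invariant: for $B=(\{2\},\{4,5\})$, the germ $(t^2,t^5)$ has $\delta=2=\delta_B$. The exact statement is as follows.

\begin{proposition}\label{vanish}
Let $f$ be supported at $B$, with $c_{1,d_1}c_{2,d_2}=0$. Then $\delta(f)>\delta_B$, except in the following case, up to interchanging the components:
$$c_{1,d_1}\ne0,\qquad d_1\mid d_2,\qquad c_{2,d_2+r_k}\ne0\ \text{ for all divisors }k>1\text{ of }d_1.$$
In this case $\delta(f)=\delta_B$, and $f$ is topologically equivalent to the 0-nondegenerate germs.
\end{proposition}

\begin{proof}
Suppose that only one leading coefficient vanishes, say $c_{2,d_2}$. By Lemma \ref{key}, the inequalities \eqref{star} still hold. For $\zeta$ of order $k$, equality now means that $r_k>0$ and $c_{2,d_2+r_k}\ne0$. So equality holds for all $\zeta$ exactly in the displayed case, and we conclude by Lemmas \ref{delta} and \ref{top} as before.

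Suppose that both leading coefficients vanish. We may assume that $\delta(f)<\infty$. Since $\ord f_i\geqslant2$, the sets $B'_i:=\{b:c_{i,b}\ne0\}$ are then nonempty, and $\gcd(B_1'\cup B_2')=1$. Write $\min B'_i=d_i+a_i$ with $a_i\geqslant1$, and put $a=\max(a_1,a_2)$. The numbers $j'_r$ associated with $B'$ satisfy $j_{a+r}\mid j'_r$. As $j_r\leqslant\min(d_1,d_2)$ for all $r\geqslant0$, we get
$$2\delta_{B'}-2\delta_B\geqslant a_1(d_2-1)+a_2(d_1-1)+a_1a_2-\sum_{r=0}^{a-1}(j_r-1)\geqslant a_1a_2>0.$$
Theorem \ref{main} applied to $B'$ gives $\delta(f)\geqslant\delta_{B'}>\delta_B$.
\end{proof}

\end{document}
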